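# Tournaments Have at Most $21^{n/7}$ Minimal Feedback Vertex Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *tournament* is an orientation of a complete graph, and a *feedback vertex set* is a set of vertices meeting every directed cycle. The problem of bounding the number of minimal feedback vertex sets in an $n$-vertex tournament goes back to Moon (1971). We prove that this number is at most $21^{n/7}<1.5449^n$, with equality exactly when every strong component is the Paley tournament on seven vertices. This confirms a conjecture of Gaspers and Mnich and improves the bound $1.5949^n$ of Mnich and Teutrine. It follows that all minimal feedback vertex sets of a tournament can be listed in $21^{n/7}n^{O(1)}$ time and polynomial space, which is optimal up to the polynomial factor.

## 1 Introduction

A *feedback vertex set* of a tournament $T$ is a vertex set whose removal leaves $T$ acyclic. The inclusion-minimal feedback vertex sets are the complements of the maximal transitive subtournaments. Two basic algorithmic tasks are to find a smallest such set and to list all of them.

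For the first task, Kumar and Lokshtanov [3] gave an algorithm running in $O(1.466^n)$ time, and Fomin, Gaspers, Lokshtanov and Saurabh [1] improved this to $O(1.382^n)$. Kundu et al. [4] have since shown that the recently reported subexponential algorithms for satisfiability carry over to 3-Hitting Set, which includes this task. As Kumar and Lokshtanov point out, their algorithm does not solve the listing task. The complexity of listing is governed by $M(n)$, the maximum number of minimal feedback vertex sets in a tournament on $n$ vertices.

Determining $M(n)$ is the tournament analogue of the problem solved by the Moon–Moser theorem [8] for graphs. Moon [7] placed its growth rate between $1.4757$ and $1.7170$. Gaspers and Mnich [2] proved the upper bound $1.6740^n$. They also found tournaments with $21^{n/7}$ minimal feedback vertex sets and conjectured that these are optimal. The upper bound was lowered to $O(1.6667^n)$ by Fomin et al. [1], and to $1.5949^n$ by Mnich and Teutrine [6].

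Our main result is a proof of the conjecture. Let $P_7$ be the Paley tournament on $\mathbb Z_7$, in which $i\to j$ if $j-i\in\{1,2,4\}$.

**Theorem 1.** *Every tournament on $n$ vertices has at most $21^{n/7}$ minimal feedback vertex sets. Equality holds if and only if every strong component is isomorphic to $P_7$.*

Gaspers and Mnich [2] showed that the minimal feedback vertex sets of a tournament can be listed with polynomial delay in polynomial space. Since $M(n)\ge 21^{\lfloor n/7\rfloor}$, the complexity of listing is now determined.

**Corollary 2.** *The minimal feedback vertex sets of an $n$-vertex tournament can be listed in $21^{n/7}n^{O(1)}$ time and polynomial space. This is optimal up to a polynomial factor.*

**Methods.** As in [2, 6, 7], we classify maximal transitive sets by their first vertex and use Landau's inequalities [5] for the in-degrees. These tools alone lose too much, and we add three ingredients.

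First, we strengthen the induction hypothesis so that forcing a vertex *into* the transitive set gains as much as deleting it. For this we use the operation by which Kumar and Lokshtanov [3] make a vertex undeletable. The operation creates cycles of length two, which we dispose of by an averaging argument.

Second, we prove that a tournament with vertices of in-degree at most two falls short of the bound, and we quantify the shortfall when these in-degrees are very small or numerous.

Third, every vertex of in-degree three or four causes such a shortfall in the out-neighborhoods of some of its in-neighbors. A discharging argument shows that the shortfalls add up to what is needed. The proof uses no computer enumeration, and its numerical inequalities can be checked with a calculator.

**Organization of the paper.** Section 2 sets up the induction. Section 3 treats cycles of length two and vertices of in-degree at most one. Section 4 proves Theorem 1 assuming two lemmas, which are proved in Sections 5 and 6.

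## 2 Preliminaries

**Graph Notation.** We write $N^-(v)$ for the set of in-neighbors of $v$, and put
$$d(v)=|N^-(v)|,\qquad N^-[v]=N^-(v)\cup\{v\},\qquad O(v)=V\setminus N^-[v].$$

A *layered digraph* has its vertices partitioned into ordered layers, each inducing a tournament. It contains all arcs from earlier layers to later layers, and possibly some arcs in the opposite direction. Two vertices joined in both directions are *in conflict*. Tournaments are the layered digraphs without conflicts, and induced subgraphs of layered digraphs are layered.

A *maximal set* is an inclusion-maximal vertex set that induces an acyclic subgraph. It induces a transitive tournament, whose first vertex we call its *source*. We constantly use the following fact.

> Every maximal set meets $N^-[u]$, for every vertex $u$.

Indeed, otherwise $u$ could be added as a new source.

**Weights.** Let $\beta=21^{1/7}$ and $x=1/\beta$. The *weight* of a family $\mathcal F$ of maximal sets of $D$ is $|\mathcal F|\,x^{|V(D)|}$. Let $\varphi(D)$ be the weight of the family of all maximal sets. Our goal is $\varphi(D)\le1$.

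We have $\beta<1.54486$, $\beta^2<2.38659$, $\beta^3>3.6869$ and $3x^3<0.8137$. The powers of $x$, rounded up, are as follows.

| $x$ | $x^2$ | $x^3$ | $x^4$ | $x^5$ | $x^6$ |
|---|---|---|---|---|---|
| .64731 | .41901 | .27123 | .17557 | .11365 | .07357 |

| $x^7$ | $x^8$ | $x^9$ | $x^{10}$ | $x^{11}$ | $x^{12}$ |
|---|---|---|---|---|---|
| .04762 | .03083 | .01996 | .01292 | .00837 | .00542 |

**Contraction.** Following [3], we obtain $D/v$ by deleting $v$ and the vertices in conflict with $v$, and adding all arcs from the remaining in-neighbors of $v$ to its remaining out-neighbors. If $D$ is layered, so is $D/v$: split the layer of $v$ into in-neighbors followed by out-neighbors.

A set $Y\subseteq V(D/v)$ is acyclic in $D/v$ if and only if $Y\cup\{v\}$ is acyclic in $D$. Hence the maximal sets of $D$ containing $v$ correspond bijectively to the maximal sets of $D/v$.

**Preliminary Results.** Any $j$ vertices of a tournament have total in-degree at least $\binom j2$ [5]. We call this *Landau's inequality*. One nondecreasing integer sequence *lies above* another of the same length if each of its partial sums is at least as large. The next lemma is a standard majorization inequality.

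**Lemma 3.** *If $(d_i)$ lies above $(c_i)$ and $F$ is convex and nonincreasing, then $\sum F(d_i)\le\sum F(c_i)$.*

*Proof.* On a finite range of integers, $F$ is a constant plus a nonnegative combination of functions $d\mapsto\max(0,t-d)$. For these, $\sum_i\max(0,t-d_i)=\max_j\,(jt-\sum_{i\le j}d_i)$. ∎

We prove $\varphi\le1$ for all layered digraphs by induction. The empty digraph has $\varphi=1$. *For the rest of the paper we fix $n\ge 1$ and assume that $\varphi\le1$ for all layered digraphs with fewer than $n$ vertices. All digraphs considered are layered and have at most $n$ vertices.*

**Lemma 4.** *Let $I$ and $J$ be disjoint vertex sets of $D$, not both empty. The maximal sets that contain $I$ and avoid $J$ have weight at most $x^{|I|+|J|}$.*

*Proof.* These sets are maximal in $D-J$. Contract the vertices of $I$ one at a time. If one of them is deleted along the way, the family is empty. Otherwise apply the induction hypothesis. ∎

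We use Lemma 4 without mention. If $S$ has source $v$, then $S-v$ is a maximal set of $D[O(v)]$. So the maximal sets with source $v$ have weight
$$x^{1+d(v)}\rho(v),\qquad\text{where}\quad \rho(v)\le\varphi(D[O(v)])\le1 .$$
We take this as the definition of $\rho(v)$.

**Lemma 5.** *Let $u,v$ be distinct vertices that are not in conflict. Then $\rho(v)\le x$ in each of the following cases:*

1. *$v\to u$, and $u$ has no in-neighbor in $O(v)$;*
2. *$u\to v$, and $u$ has at most one in-neighbor in $O(v)$.*

*Proof.* A maximal set with source $v$ meets $N^-[u]\cap O(v)$ in case 2, and in case 1 it contains $u$. Either way it must contain a prescribed vertex of $O(v)$, or there is no such set. ∎

## 3 Conflicts and Vertices of In-Degree at Most One

We first show that a single conflict keeps $\varphi$ away from $1$.

**Lemma 6.** *If $D$ has a conflict, then $\varphi(D)\le 1-2x+3x^2<0.9625$.*

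*Proof.* If some vertex is in two conflicts, then splitting on whether it is in the maximal set gives $\varphi(D)\le x+x^3<0.92$. So assume that the conflicts form a matching.

Split the layers into an initial part $L$ and a final part $R$ so that $m\ge1$ conflicts $z_iy_i$ have $z_i\in L$ and $y_i\in R$. A set is acyclic if and only if its parts in $L$ and $R$ are acyclic and it contains no pair $z_i,y_i$.

Let $S$ be a maximal set and $Y=S\cap L$. Call $i$ *present* if $z_i\in Y$, *free* if $z_i\notin Y$ and $Y+z_i$ is acyclic, and *blocked* otherwise. The set $S\cap R$ is maximal in $R-\{y_i: i\text{ present}\}$ and contains $y_i$ for every free $i$. So at most $\beta^{|R|}x^{c(Y)}$ maximal sets give the same $Y$, where $c(Y)$ counts the present and free indices. It remains to bound $x^{|L|}\sum_Y x^{c(Y)}$.

For each $i$ consider three options.

| option | coefficient | compatible with |
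|---|---|---|
| keep $z_i$ | $1-x$ | present, blocked |
| delete $z_i$ | $x$ | free, blocked |
| force $z_i$ | $2x-1$ | present |

All coefficients are positive. The compatible coefficients sum to $x$ for a present or free index, and to $1$ for a blocked one. Hence $x^{c(Y)}$ is the sum, over all option vectors compatible with $Y$, of the product of their coefficients.

Fix an option vector. Every compatible $Y$ is a maximal set of $L$ minus the deleted vertices, and it contains the forced vertices. So the number of compatible $Y$ is at most $\beta^{|L|}$ times a factor $x$ for each deleted or forced vertex. Summing over the option vectors gives
$$\varphi(D)\le\big((1-x)+x\cdot x+(2x-1)x\big)^m=(1-2x+3x^2)^m.\qquad∎$$

Let $g(D)$ be the weight of the maximal sets that meet the first layer of $D$. Their sources lie in that layer. Put
$$G_0=0,\quad G_1=G_2=x,\quad G_3=3x^3,\quad G_4=0.894,\quad G_5=0.9625,\quad G_m=1\ \ (m\ge6).$$

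**Lemma 7.** *(a) If $D$ has a vertex of in-degree at most one, then $\varphi(D)\le0.87$.*

*(b) Let $X$ be the first layer of $D$. If $|X|\le5$, then $g(D)\le G_{|X|}$. Moreover:*

- *If $|X|=2$ and both in-degrees in $X$ are at least two, then $g(D)\le0.508$.*
- *If $|X|=3$ and at most one in-degree in $X$ equals one, then $g(D)\le0.771$.*
- *If $|X|=3$ and all in-degrees in $X$ are at least two, then $g(D)$ is at most $0.708$, $0.683$ or $0.623$, according as three, two, or at most one of them equal two.*

*Proof.* We use induction on $|V(D)|$. A vertex of in-degree zero lies in every maximal set and gives $\varphi(D)\le x$, which is below all the bounds that apply. So assume there is none.

(a) Let $N^-(v)=\{u\}$, $W=N^-(u)$ and $w=|W|\ge1$. If $u$ and $v$ are in conflict, every maximal set contains exactly one of them, so $\varphi(D)\le2x^2<0.87$. Otherwise let $D'=D-u-v$. The maximal sets $S$ are of three kinds.

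- If $u,v\in S$, then $S$ avoids $W$. These sets have weight at most $x^{2+w}$.
- If $v\in S$ and $u\notin S$, then $S-v$ is maximal in $D'$. These sets have weight at most $x^2\varphi(D')$.
- If $u\in S$ and $v\notin S$, then $S$ meets $W$, as otherwise $v$ could be inserted after $u$.

Suppose that $u$ is in a conflict. Then the third kind has weight at most $x^3$, and it does not occur when $w=1$. Thus $\varphi(D)\le x^4+x^3+x^2<0.87$.

Otherwise $u$, $v$ and $W$ all lie in the first layer, and $W$ is the first layer of $D''=(D-v)/u$. The vertices of $W$ have the same in-degrees in $D'$ and $D''$, one less than in $D$. We obtain
$$\varphi(D)\le x^{2+w}+x^2\big(\varphi(D')+g(D'')\big).\tag{1}$$

If $w=1$, sets of the second kind also contain the vertex of $W$, and so $\varphi(D)\le3x^3$. For $w=2$, $w=4$, $w=5$ and $w\ge6$, the bounds $\varphi(D')\le1$ and $g(D'')\le G_w$ give $0.866$, $0.868$, $0.86993$ and $0.869$, respectively. For $w=3$, either $\varphi(D')\le0.87$ or $g(D'')\le0.708$, and (1) gives at most $0.83$.

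(b) We have $g(D)=\sum_{y\in X}x^{1+d(y)}\rho(y)$. Three observations apply.

- If $y\in X$ has in-degree one, then every other $y'\in X$ has $\rho(y')\le x$, by Lemma 5.
- If $y\in X$ has in-degree two, then each in-neighbor $y'\in X$ of $y$ has $\rho(y')\le0.87$, by (a).
- If $y\in X$ has exactly two in-neighbors $y'\to y''$, both in $X$, then $\rho(y'')\le x$, by Lemma 5.

The case $|X|=1$ is clear. For $|X|=2$, we get at most $2x^3$, $x^2+x^4$ or $1.87x^3$, according as two, one or none of the in-degrees equal one.

For $|X|=3$, we get at most $3x^3$ if two in-degrees equal one, and at most $x^2+2x^4$ if exactly one does. Suppose that none does. Three vertices of in-degree two contribute at most $3\cdot0.87x^3$ if they form a cycle, and $(1+0.87+x)x^3$ otherwise. Two such vertices give $g(D)\le1.87x^3+x^4$, and fewer give $g(D)\le x^3+2x^4$.

For $|X|=4$, by (a) we may assume that all in-degrees are at least two. If at most two of them equal two, then $g(D)\le2x^3+2x^4$. If three do, then $g(D)\le0.708+x^4$. If all four do, then every vertex of $X$ has an out-neighbor in $X$ and some vertex has both in-neighbors in $X$. Then $g(D)\le(3\cdot0.87+x)x^3$.

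For $|X|=5$, by (a) and Lemma 6 we may assume that there is no conflict and all in-degrees are at least two. Then $X$ is regular and no arc enters it. Lemma 5 gives $g(D)\le5x^4<0.88$. ∎

**Lemma 8.** *If a tournament $D$ has a vertex of in-degree at most one and another of in-degree at most two, then $\varphi(D)\le3x^3$.*

*Proof.* We use induction and the notation of the proof of Lemma 7(a). We may assume that $d(v)=1$ and $w\ge2$. Let $y\neq v$ have in-degree at most two.

If $w=2$, then either $\varphi(D')\le0.87$ or $g(D'')\le0.508$. So (1) gives at most $x^4+x^2(0.87+x)<0.812$.

Now let $w\ge3$, so that $y\ne u$. Suppose that $y\notin W$. Then $N^-(y)=\{u,v\}$. Sets of the second kind contain $y$ and sets of the third kind avoid it, so $\varphi(D)\le x^5+2x^3<3x^3$.

Suppose that $y\in W$. Then $y$ has in-degree at most one in $D'$ and in $D''$. For $w\ge4$, (1) gives $x^6+1.74x^2<0.803$. For $w=3$, if two vertices of $W$ have in-degree one in $D'$, then (1) gives $x^5+6x^5<0.796$ by induction. Otherwise it gives $x^5+x^2(0.87+0.771)<0.802$. ∎

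## 4 The Number of Minimal Feedback Vertex Sets

It remains to treat tournaments of minimum in-degree at least two. We state the two lemmas that do this and complete the argument. Their proofs are in Sections 5 and 6.

**Lemma 9.** *If a tournament $T$ has minimum in-degree two, then $\varphi(T)<1$. If moreover three vertices have in-degree two, then $\varphi(T)\le0.93$.*

**Lemma 10.** *If a tournament $T$ has minimum in-degree at least three and fewer than seven vertices of in-degree three, then $\varphi(T)<1$.*

*Proof of Theorem 1.* Let $D$ be a layered digraph on $n$ vertices. By Lemma 6 we may assume that $D$ is a tournament. If it is not strongly connected, then $\varphi(D)$ is the product of the values of $\varphi$ on its strong components, and so $\varphi(D)\le1$.

Suppose that $D$ is strongly connected. Lemmas 7, 9 and 10 give $\varphi(D)<1$ unless seven vertices have in-degree three. No arc enters such a set of seven vertices, so in that case $D$ is regular on seven vertices. Each $O(v)$ then has three vertices and at most three maximal sets. Hence $D$ has at most $21$ maximal sets, and $\varphi(D)\le1$. This completes the induction.

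The argument also shows that $\varphi(T)=1$ exactly when every strong component of $T$ has seven vertices and $21$ maximal sets. Gaspers and Mnich [2] showed that $P_7$ is the unique such tournament. ∎

## 5 Tournaments of Minimum In-Degree Two

In this section we prove Lemma 9. Let $N^-(v)=\{p,q\}$ with $p\to q$. Put $E=T-\{v,p,q\}$, $P=N^-(p)$ and $Q=N^-(q)\setminus\{p\}$. Let
$$s=|P\setminus Q|,\quad r=|Q\setminus P|,\quad t=|P\cap Q|,\quad m=s+t\ge2,\quad \ell=r+t\ge1.$$

Let $o_0=0$, $o_1=x$, and $o_j=1$ for $j\ge2$. Requiring a maximal set to meet $j$ further vertices multiplies the bound of Lemma 4 by $o_j$. Put $\kappa_j=o_j+x^j+G_j$. Then $\kappa_0=1$, $\kappa_1=3x$, and $\kappa_j\le2.085$ for all $j$.

We divide the maximal sets $S$ into six classes. The last column bounds the weight of the class multiplied by $\beta^3$.

| | class | consequence | bound |
|---|---|---|---|
| 1 | $v\in S$; $p,q\notin S$ | $S$ meets $Q$ | $\alpha:=\rho(v)\le\min(o_\ell,\varphi(E))$ |
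| 2 | $v,q\in S$; $p\notin S$ | $S$ avoids $Q$ and meets $P\setminus Q$ | $x^\ell o_s$ |
| 3 | $v,p\in S$ | $S$ avoids $P$; $q\in S$ if and only if $S$ avoids $Q$ | $x^m(o_r+x^r)$ |
| 4 | $v,p\notin S$ | $q\in S$ and $S$ meets $Q$ | $G_\ell$ |
| 5 | $p\in S$; $v\notin S$; $S\cap P=\emptyset$ | $q\in S$ and $S$ meets $Q\setminus P$ | $x^mG_r$ |
| 6 | $p\in S$; $v\notin S$; $S\cap P\ne\emptyset$ | if $q\in S$, then $S$ avoids $P\setminus Q$ | $G_m+x^sG_t$ |

In each row, $S$ avoids a set because its vertices would close a triangle. It meets a set because otherwise one of $v,p,q$ could be added to $S$.

For classes 4–6, delete the avoided vertices, contract those of $p,q$ that lie in $S$, and apply Lemma 7(b). The first layer is $Q$ in class 4 and $Q\setminus P$ in class 5. In class 6 it is $P$ if $q\notin S$, and $P\cap Q$ if $q\in S$.

Writing $\Phi=\beta^3\varphi(T)$, we obtain
$$\Phi\le\alpha+x^\ell o_s+G_\ell+x^m\kappa_r+G_m+x^sG_t.\tag{2}$$
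Class 6 can also be bounded by contracting $p$ alone, which gives
$$\Phi\le\alpha+x^\ell o_s+G_\ell+x^m\kappa_r+\beta\,g((T-v)/p).\tag{3}$$
Classes 4–6 all avoid $v$, so together they have weight at most $x$. Thus
$$\Phi\le\alpha+x^\ell o_s+x^m(o_r+x^r)+\beta^2.\tag{4}$$

Finally, let $\varepsilon(z)$ be the in-degree of $z$ in $E$. A set in class 4 or 6 has its source $z$ in $P\cup Q$. If $z\in P\cap Q$, then $d(z)=\varepsilon(z)+1$. Otherwise $d(z)=\varepsilon(z)+2$, and the set contains the only one of $p,q$ that $z$ dominates. Hence
$$\Phi\le\alpha+x^\ell o_s+x^m\kappa_r+\sum_{z\in P\cap Q}x^{\varepsilon(z)-1}+\sum_{z\in P\triangle Q}x^{\varepsilon(z)+1}.\tag{5}$$

**The case $d(q)=2$.** Here $\ell=1$. For both $t=0$ and $t=1$, (2) gives $\Phi\le3x+G_m+2x^m\le3.428$. So $\varphi(T)\le0.93$. From now on assume that this case arises for no choice of $v$.

**Three vertices of in-degree two.** By our assumption they form a cycle $C=v_1v_2v_3$. Take indices modulo 3, and let $q_i$ be the in-neighbor of $v_i$ outside $C$. The assumption also gives $v_{i-1}\to q_i$ and $d(q_i)\ge3$. In particular the $q_i$ are distinct. By Lemma 7(a), the sets with source in $C$ have weight at most $3\cdot0.87x^3$.

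A set that meets $C$ and has its source outside $C$ has source $q_i$ for some $i$, and meets $C$ only in $v_i$. It contains $q_{i-1}$, because it meets $N^-[v_{i-1}]$. So these sets exist only if $q_i\to q_{i-1}$, and for each $i$ they have weight at most $x^4\cdot x^2$.

The sets avoiding $C$ contain all three $q_i$, and have weight at most $x^6$. They do not exist if $q_i\to q_{i-1}$ for all $i$. Therefore $\varphi(T)\le2.61x^3+3x^6<0.93$. This proves the second assertion of Lemma 9.

**At most two vertices of in-degree two.** Choose $v$ so that neither $p$ nor $q$ has in-degree two. Then $m\ge3$ and $\ell\ge2$, so $x^\ell+G_\ell\le1.085$. We show that $\Phi<3.68<\beta^3$.

*Case 1: $s\ge3$, or $s=2$ and $m\ge4$.* By (2), $\Phi\le2.085+2.085x^m+G_m+x^sG_t$. For $m=3$, $m=4$, $m=5$ and $m\ge6$ this is at most $3.465$, $3.617$, $3.626$ and $3.658$, respectively.

*Case 2: $s\le1$ and $m\ge4$.* Now (4) reads
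$$\Phi\le\alpha+x^m\big(o_r+(1+s)x^r\big)+\beta^2,$$
and the bracket is at most $2$. The middle term is at most $0.271$, and so $\Phi\le3.658$, unless $m=4$, $s=1$ and $r\le2$.

In that remaining case, if $\alpha\le0.93$, then $\Phi\le0.93+2x^4+\beta^2<3.67$. If $\alpha>0.93$, then Lemma 7(a) and the assertion just proved show that all $\varepsilon(z)$ are at least two, and at most two of them equal two. Since $t=3$, (5) gives
$$\Phi\le1+x^{r+4}+x^4\kappa_r+(2x+x^2)+(r+1)x^4\le3.677.$$

*Case 3: $m=3$ and $s\le2$.* We have $x^3\kappa_r\le0.566$. The term $x^\ell o_s+G_\ell$ is at most $1$, $1.048$, $1.085$ for $s=0,1,2$. The first layer of $(T-v)/p$ is $P$, and $z\in P$ has in-degree $d(z)-1$ there. At most one of these in-degrees equals one.

Suppose that $\alpha\le0.87$. If $s=2$, then (2) gives $\Phi\le3.607$. If $s\le1$, then (3) gives $\Phi\le0.87+1.048+0.566+0.771\beta<3.676$.

Suppose that $\alpha>0.87$, so that all $\varepsilon(z)$ are at least two. In $(T-v)/p$, the vertices of $P\cap Q$ then have in-degree at least two, and those of $P\setminus Q$ at least three. By Lemma 7(b), $g((T-v)/p)$ is at most $0.708$, $0.683$, $0.623$ for $s=0,1,2$. So (3) gives $\Phi\le3.66$, $3.67$ and $3.62$, respectively. ∎

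## 6 Tournaments of Minimum In-Degree at Least Three

In this section we prove Lemma 10. Let $A$ and $B$ be the sets of vertices of in-degree three and four, and let $a=|A|\le6$. By Lemmas 7–9, the in-degrees in $T[O(v)]$ bound $\rho(v)$ as follows.

| in-degrees occurring in $T[O(v)]$ | bound on $\rho(v)$ |
|---|---|
| $0$ and $1$ | $x^2$ |
| $0$ | $x$ |
| one at most $1$, another at most $2$ | $3x^3$ |
| one at most $1$ | $0.87$ |
| three at most $2$ | $0.93$ |

Every vertex of $A\cap O(v)$ has in-degree at most two in $T[O(v)]$.

### 6.1 Many vertices of in-degree three

Suppose that $a\in\{5,6\}$, or that $a=4$ and some vertex of $A$ has no out-neighbor in $A$.

For $u\in A$, let $j(u)$ be the number of in-neighbors of $u$ outside $A$. Then $\sum_A j(u)=3a-\binom a2$, which is $6,5,3$ for $a=4,5,6$. For any vertex $v$, let $k(v)=|A\cap O(v)|$. For $v\in A$ we have $k(v)=a-4+j(v)$.

Let $e(v)$ count the arcs from $O(v)\setminus A$ to $O(v)\cap A$. The in-degrees of the vertices of $A\cap O(v)$ in $T[O(v)]$ sum to $\binom{k(v)}2+e(v)$. Therefore
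$$\rho(v)\le3x^3\quad\text{if } k(v)\in\{2,3\}\text{ and }e(v)\le2,\ \text{ or } k(v)=4\text{ and }e(v)\le1.\tag{6}$$

Write
$$\varphi(T)=x^4\sum_{v\in A}\rho(v)+\zeta+\pi .$$
Here $\pi$ is the weight of the maximal sets avoiding $A$, and $\zeta$ is the weight of those that meet $A$ but have their source outside $A$. If $j(u)=0$ for some $u\in A$, then $\pi=0$.

The sets counted by $\zeta$ have their source in $Z=\{z\notin A:k(z)\ge1\}$. Call $z\in Z$ *multiple* if $k(z)\ge2$, and let $\mu$ be the number of multiple vertices. Then $|Z|\le\sum_Aj(u)-\mu$. If $z$ is not multiple, the sets in question contain its only out-neighbor in $A$, which gains a factor $x$. Since $d(z)\ge4$, we get
$$\zeta\le x\sum_{z\in Z}x^{1+d(z)}+\mu\theta .\tag{7}$$
This always holds with $\theta=0.0401>(1-x)x^5$. It holds with $\theta=0.019>(3x^3-x)x^5$ if every multiple vertex has $\rho\le3x^3$.

Apply Landau's inequality to $A$ together with subsets of $Z$. The sorted in-degrees of $Z$ then lie above an initial segment of
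$$(4,4,4,4,8,9),\qquad(4,4,5,8,9),\qquad(4,6,8)$$
for $a=4,5,6$, respectively. We evaluate (7) with Lemma 3.

**The case $a=4$.** Some vertex of $A$ has the other three as its in-neighbors, so $\pi=0$. The values of $\rho$ on these three sum to at most $9x^3$ if they form a cycle, and to at most $0.93+3x^3+x<9x^3$ otherwise. For $\mu=0,1,2,3$, (7) gives $\zeta\le0.316$, $0.348$, $0.375$, $0.342$. Thus $\varphi(T)\le x^4(1+9x^3)+0.375<0.98$.

**The case $a=6$.** Again $\pi=0$. Every multiple vertex satisfies (6), so $\zeta\le0.124$.

A vertex $v\in A$ fails the condition in (6) only if $j(v)=3$, or if $k(v)=2$ and its two out-neighbors in $A$ have $j$-values $2$ and $1$. A vertex with $j=2$ has only one in-neighbor in $A$, so at most one vertex fails.

If one does, then at least four vertices of $A$ have $j=0$, and at most three arcs of $T[A]$ enter vertices with $j>0$. So some $v'$ with $j(v')=0$ has two out-neighbors in $A$ that both have $j=0$. Then $\rho(v')\le x$. In all cases $\sum_A\rho\le1+x+12x^3<4.903$, and $\varphi(T)<0.99$.

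**The case $a=5$.** Every multiple vertex satisfies (6), unless $|Z|=1$ or three vertices of $A$ have $j=0$. So (7) gives $\zeta\le0.233$, or $\zeta\le0.275$ when three vertices have $j=0$. When $|Z|=1$ we have $\zeta\le x^5$.

*No vertex has $j=0$.* Then $j=1$ throughout $A$, and every vertex of $A$ satisfies (6). A set avoiding $A$ contains $Z$, so $\pi\le x^{5+|Z|}$. Hence
$$\varphi(T)\le15x^7+\max(0.233+x^7,\ x^5+x^6)<0.996 .$$

*At least two vertices have $j=0$.* If $v\to v'$ are two of them, then $\rho(v)\le x$ and $\rho(v')\le x$ by Lemma 5. With two such vertices, $\varphi(T)\le x^4(3+2x)+0.233<0.99$. With three, $\varphi(T)\le x^4(2+3x)+0.275<0.97$.

*Exactly one vertex has $j=0$.* The $j$-values are $0,1,1,1,2$. Let $j(y)=2$, and let $t$ be the only in-neighbor of $y$ in $A$. A vertex $v\in A\setminus\{y,t\}$ has $\rho(v)\le3x^3$ if $j(v)=1$, and $\rho(v)\le0.87$ if $j(v)=0$.

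If $j(t)=1$, then $y$ satisfies (6), and $\varphi(T)\le x^4(1.87+9x^3)+0.233<0.991$.

If $j(t)=0$, then $\rho(y)\le0.93$. If also $\rho(t)\le0.87$, the same bound follows. Otherwise $t$ dominates both in-neighbors $z'\to z$ of $y$ outside $A$, and so $\rho(z)\le x$. If $z$ is not multiple, it contributes nothing to $\zeta$, because a set meeting $A$ only in $y$ misses $N^-[t]$. So for $\mu=2$ we get $\zeta\le0.214$, while for $\mu\le1$ we get $\zeta\le0.227$ directly from (7). Hence $\varphi(T)\le x^4(1.93+9x^3)+0.227<0.995$.

### 6.2 Few vertices of in-degree three

It remains to treat the case where $a\le3$, or $a=4$ and every vertex of $A$ has an out-neighbor in $A$.

We first exclude one configuration. Suppose that $u\in A$ has in-neighbors $t_1,t_2,t_3$ that form a transitive tournament in this order, with $d(t_2)\ge4$ and $d(t_3)\ge7$. A maximal set containing $u$ and $t_i$ avoids the $d(t_i)-i+1$ in-neighbors of $t_i$ outside $N^-[u]$. Split the maximal sets by whether they contain $u$, and if so by the last $t_i$ they contain, if any. This gives
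$$\varphi(T)\le x+x^4+x^7+x^6+x^7<0.992 .$$
So we assume that this configuration does not occur.

Let $H$ be the set of vertices of in-degree at most six, and let $h=|H|$. If $h\le3$, the sorted in-degrees lie above an initial segment of $3,3,3$, followed by ten sevens and then $12,13,\dots$. Then $\varphi(T)\le3x^4+10x^8+x^{13}/(1-x)<0.85$. So assume $h\ge4$.

The number of arcs entering $H$ is $e=\sum_{v\in H}d(v)-\binom h2$. Let $\pi$ now be the weight of the maximal sets avoiding $H$. Such a set contains an in-neighbor of every vertex of $H$, so
$$\pi\le x^h,\qquad \pi\le x^{h+1}\ \text{ if }e<2h,\qquad \pi=0\ \text{ if }e<h.\tag{8}$$

**Tokens.** Each $u\in A\cup B$ sends $\max(0,2-m)$ tokens to each of its in-neighbors $v$, where $m$ is the in-degree of $u$ in $T[O(v)]$. This $m$ is also the out-degree of $v$ in $T[N^-(u)]$. So $u$ sends at least $2d(u)-\binom{d(u)}2$ tokens in total, which is three for $u\in A$ and two for $u\in B$.

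Let $\tau(v)$ be the number of tokens that $v$ receives. By Landau's inequality $\tau(v)\le3$. We have $\rho(v)\le0.87$ if $\tau(v)=1$, and $\rho(v)\le3x^3$ if $\tau(v)\ge2$. If $v$ receives two tokens from one vertex, then $\rho(v)\le x$, and even $\rho(v)\le x^2$ if $\tau(v)=3$.

Define the *cost* $c(v)$ as $0.007\,\tau(v)$ plus the weight of the maximal sets that have source $v$ and meet $H$. Then
$$\varphi(T)\le\sum_vc(v)-0.007\,(3a+2|B|)+\pi.\tag{9}$$

**Costs inside $H$.** For $v\in H$ we have $c(v)=x^{1+d(v)}\rho(v)+0.007\,\tau(v)$. Checking $\tau(v)=0,1,2,3$ shows that $c(v)\le\bar c_{d(v)}$, where
$$\bar c_3=0.17557,\quad\bar c_4=0.11365,\quad\bar c_5=0.08086,\quad\bar c_6=0.05975 .$$
Call $\bar c_{d(v)}-c(v)$ the *saving* of $v$.

**Claim.** *The total saving in $H$ is at least $0.0149$, $0.0298$ and $0.0564$ for $a=2$, $3$ and $4$, respectively.*

*Proof.* Consider the vertices $v\in A$ with an out-neighbor in $A$. There are at least $1$, $2$ and $4$ of them in the three cases. At most one of them dominates three vertices of $A$, and only when $a=4$. Such a vertex has $\tau(v)\ge1$ or $\rho(v)\le0.93$, so it saves at least $0.0117$. It suffices to find $0.0149$ for each other $v$. There are three types.

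(i) Suppose that $\tau(v)\in\{1,2\}$, or that $v$ receives two tokens from one vertex. Then $v$ itself saves at least $0.0158$.

(ii) Suppose that $\tau(v)=0$. Choose $u\in A\cap O(v)$ with no in-neighbor in $A\cap O(v)$, which is possible since this set has at most two vertices. Then $N^-(u)=\{v,t_2,t_3\}$, where $t_2,t_3\in O(v)\setminus A$ and $t_2\to t_3$. By the excluded configuration, $t_3\in H\setminus A$.

The vertex $t_3$ receives two tokens from $u$. So it saves at least $0.026$, $0.019$ or $0.0149$, according as its in-degree is $4$, $5$ or $6$. Distinct vertices $v$ give distinct vertices $t_3$, because $u$ is the first vertex of $T[O(t_3)]$ and $v$ is the first vertex of $T[N^-(u)]$.

(iii) Suppose that $v$ receives one token from each of three vertices. Then $v$ saves at least $0.0117$, which is $0.0032$ short. One of the three senders is a vertex $u\in B$. Since $v$ has out-degree one in $T[N^-(u)]$, two of its three in-neighbors lie in $N^-(u)$. By Lemma 5, $\rho(u)\le x$, so $u$ saves at least $0.019$.

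This covers the shortfall of up to four vertices of type (iii). If $u$ also serves as $t_3$ for a vertex of type (ii), then there are at most three vertices of type (iii), and $u$ saves at least $0.026>0.0149+3\cdot0.0032$. ∎

**Costs outside $H$.** Let $z\notin H$ have $k$ out-neighbors in $H$ and $r(z)$ in-neighbors outside $H$. Then $d(z)=h-k+r(z)\ge7$. Put $\eta(d)=\max(0,x^{d+2}-0.005)$, which is convex, nonincreasing, and zero for $d\ge11$. We claim that
$$c(z)\le0.019\,k+\eta\big(\max(7,\,h-1+r(z))\big).\tag{10}$$

- If $k=0$, then $c(z)=0$.
- If $k=1$, then the sets counted by $c(z)$ contain the out-neighbor of $z$ in $H$, and $\tau(z)\le2$. So $c(z)\le x^{d(z)+2}+0.014$.
- If $k=2$, then $\tau(z)=3$ implies $\rho(z)\le x^2$. So $c(z)<0.038$ when $d(z)\ge8$. When $d(z)=7$, we have $c(z)\le3x^{11}+0.014<0.038+\eta(8)$.
- If $k\ge3$, then $c(z)\le3x^{11}+0.021<0.057$.

Now apply Landau's inequality to $T-H$. For $h\le8$, the sorted numbers $\max(7,h-1+r(z))$ lie above an initial segment of $17-2h$ sevens followed by $16-h,17-h,\dots$. For $h\ge9$, they lie above an initial segment of $h-1,h,h+1,\dots$. By Lemma 3 and (10),
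$$\sum_{z\notin H}c(z)\le0.019\,e+R_h,\qquad
R_h=\begin{cases}(17-2h)\,\eta(7)+\sum_{d\ge16-h}\eta(d)&\text{if }h\le8,\\[2pt] \sum_{d\ge h-1}\eta(d)&\text{if }h\ge9.\end{cases}$$

**Summing up.** Substitute these bounds and $e=\sum_Hd(v)-\binom h2$ into (9). Before savings, a vertex of $H$ with in-degree $d$ contributes $\bar c_d+0.019d$, minus $0.021$ if $d=3$ and minus $0.014$ if $d=4$. For $d=3,4,5,6$ this is
$$0.21157,\qquad0.17565,\qquad0.17586,\qquad0.17375 .$$
Let $f$ be the number of vertices of in-degree six. Using the Claim, we obtain
$$\varphi(T)\le K_h+L_a+\pi-0.0021f,\qquad\text{where}\quad K_h=0.17586\,h-0.019\binom h2+R_h .$$
Here $L_a$ is $0.03571a$ minus the total saving. So $L_a\le0.0566$ for $a\le2$, while $L_3\le0.0774$ and $L_4\le0.0865$.

To bound $\pi$ we use (8) together with $e\le6h-3a-\binom h2$. The table lists $K_h$, rounded up, and the resulting bounds on $\pi$. The value $K_h$ decreases for $h\ge11$.

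| $h$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|
| $K_h$ | .7241 | .7940 | .8454 | .8807 | .9016 | .9105 | .9074 | .8899 |
| $\pi$ for $a\le2$ | $x^4$ | $x^5$ | $x^6$ | $x^7$ | $x^8$ | $x^9$ | $x^{10}$ | $x^{11}$ |
| $\pi$ for $a=3$ | $x^4$ | $x^5$ | $x^6$ | $x^8$ | $x^9$ | $0^*$ | 0 | 0 |
| $\pi$ for $a=4$ | $x^5$ | $x^6$ | $x^7$ | $x^8$ | $0^*$ | 0 | 0 | 0 |

Every entry gives $K_h+L_a+\pi\le0.999$.

In the two starred entries we have $e\le h$, and the value $0$ is valid unless $e=h$. Equality forces every vertex of $H\setminus A$ to have in-degree six. For $a=3$ and $h=9$ we then have $f=6$, and
$$\varphi(T)\le0.9105+0.0774+x^{10}-0.0126<0.989 .$$
For $a=4$ and $h=8$ we have $f=4$, and
$$\varphi(T)\le0.9016+0.0865+x^9-0.0084<0.9997 .$$

So $\varphi(T)<1$ in all cases. This proves Lemma 10 and completes the proof of Theorem 1. ∎
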